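# Large deviations for zeros of random polynomials beyond the universal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the zeros of random polynomials whose i.i.d. positive, real or complex coefficients have a law vanishing to any order $\alpha\ge0$ at the origin. This includes all Gamma laws of shape at least one and solves a problem of Butez and Zeitouni. The rate function contains a new term, an integral of mountain-pass levels of the logarithmic potential. No density is required, our tail condition is necessary and sufficient, and the formula fails for every negative $\alpha$.

## 1. Introduction

Let $E$ be $\mathbb C$, $\mathbb R$ or $\mathbb R_+=[0,\infty)$. Put $(\mathbb F,\beta)=(\mathbb C,2)$ in the first case and $(\mathbb F,\beta)=(\mathbb R,1)$ in the other two. Let $\xi,\xi_0,\xi_1,\dots$ be i.i.d. with values in $E\setminus\{0\}$. Let $L_n\in\mathcal M_1(\mathbb C)$ be the empirical measure of the zeros of $\sum_{k=0}^n\xi_kz^k$. Spaces of measures carry the weak topology, and "LDP" means a large deviation principle at speed $n^2$.

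### Known results

Put $V(z)=\log^+|z|$ and $G(z,\zeta)=\log|z-\zeta|-V(z)-V(\zeta)$. Define
$$I_0(\mu)=\max_{|z|=1}\int G(z,\zeta)\,d\mu(\zeta)-\frac12\iint G\,d\mu\,d\mu .$$
Let $u_\mu=V+\int G(\cdot,\zeta)\,d\mu(\zeta)+\text{const}$ be the logarithmic potential of $\mu$, normalized by $\max_{|z|=1}u_\mu=0$.

Let $\mathcal M_{\mathbb C}=\mathcal M_1(\mathbb C)$, and let $\mathcal M_{\mathbb R}$ consist of the conjugation-invariant measures. Let $\mathcal M_{\mathbb R_+}$ be the closure of the set of zero distributions of polynomials with positive coefficients. Bergweiler and Eremenko [BE] proved that
$$\mathcal M_{\mathbb R_+}=\{\mu\in\mathcal M_{\mathbb R}:\ u_\mu(z)\le u_\mu(|z|)\text{ for all }z\}.\tag{1}$$

Ghosh and Zeitouni [GZ] proved, for exponential coefficients, the LDP with rate function equal to $\beta I_0$ on $\mathcal M_E$ and to $\infty$ elsewhere. The same statement is due to Zeitouni and Zelditch [ZZ] for complex Gaussians, and to Butez [Bu] for real Gaussians.

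The strongest previous result I know is the universality theorem of Butez and Zeitouni [BZ]. It gives this same LDP whenever $\xi$ has a density $g$ on $E$ such that, for some $C,c,\rho,\delta>0$,
$$g(x)\le Ce^{-c|x|^\rho},\qquad \int_{E\cap\{|x|\le\delta\}}g^{-\lambda}<\infty\quad\text{for all }\lambda>0.\tag{2}$$
Among the Gamma laws, only the exponential ones satisfy (2).

Butez and Zeitouni posed the case $g(z)\propto|z|^\alpha\mathbf 1_{|z|<\delta}$, $\alpha>0$, as an open problem [BZ, §3]. They noted that, if a certain product of coefficients were negligible, the rate function for $E=\mathbb C$ would be
$$-\iint\log|z-\zeta|\,d\mu\,d\mu+(2+\alpha)\max_{|z|=1}\int\log|z-\zeta|\,d\mu(\zeta).\tag{3}$$

### New results

For $\alpha>-\beta$ we use the following small-ball condition.

**(S$_\alpha$)** For every $\varepsilon>0$ there are $C,\delta>0$ such that, for $0<r\le\delta$,
$$\begin{aligned}\mathbb P(|\xi-x|\le r)&\le C\,r^{\beta-\varepsilon}(|x|+r)^\alpha&&(x\in\mathbb F),\\ \mathbb P(|\xi-x|\le r)&\ge C^{-1}r^{\beta+\varepsilon}(|x|+r)^\alpha&&(x\in E,\ |x|\le\delta).\end{aligned}$$

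For a subharmonic function $u$ and $t\in[0,1]$, define the *mountain-pass level* and its integral by
$$\psi_u(t)=\inf_\gamma\,\max_{z\in\gamma}\big(u(z)-t\log|z|\big),\qquad \Psi(u)=\int_0^1\psi_u(t)\,dt .$$
Here $\gamma$ ranges over closed piecewise $C^1$ curves in $\mathbb C\setminus\{0\}$ with nonzero winding number about $0$. Put $D(\mu)=-\Psi(u_\mu)$ and
$$I_{E,\alpha}(\mu)=\begin{cases}\beta I_0(\mu)+\alpha D(\mu)&\text{if }\mu\in\mathcal M_E\text{ and }I_0(\mu)<\infty,\\ \infty&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Assume (S$_\alpha$) with $\alpha\ge0$. Then $L_n$ satisfies the LDP in $\mathcal M_1(\mathbb C)$ with the good rate function $I_{E,\alpha}$ if and only if*
$$\lim_{s\to\infty}s^{-2}\log\mathbb P(|\xi|>e^s)=-\infty.\tag{T}$$

Theorem 1 contains the result of [BZ]. Indeed, (2) gives (T) and the upper estimate in (S$_0$). The lower estimate follows from Hölder's inequality in the form
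$$\operatorname{vol}(A)^{1+1/\lambda}\le\mathbb P(\xi\in A)\Big(\int_Ag^{-\lambda}\Big)^{1/\lambda}.$$
Even for $\alpha=0$ the theorem is stronger than [BZ], since it assumes no density and allows tails such as $\exp(-(\log x)^{2.01})$.

For $\alpha\ge0$, every bounded density with $g(x)=|x|^{\alpha+o(1)}$ as $x\to0$ satisfies (S$_\alpha$). For the upper estimate, use $g(y)\le C|y|^\alpha(1+|y|^{-\varepsilon})$. For the lower one, note that a fixed fraction of the ball lies in $E\cap\{|y|\ge(|x|+r)/2\}$. Thus Theorem 1 solves the problem of [BZ].

Every admissible curve meets the positive axis. Hence
$$u(z)\le u(|z|)\text{ for all }z\quad\Longrightarrow\quad\psi_u(t)=\inf_{r>0}\big(u(r)-t\log r\big).\tag{4}$$
For **Gamma coefficients of shape $a\ge1$**, the rate function is therefore the Ghosh–Zeitouni rate function plus
$$(a-1)\int_0^1\sup_{r>0}\Big\{t\log r-\int\log\Big|\frac{r-z}{1-z}\Big|\,d\mu(z)\Big\}\,dt .$$

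The range $\alpha\ge0$ is sharp.

**Theorem 2.** *Assume (S$_\alpha$) with $-\beta<\alpha<0$. Then the large deviation lower bound holds with $I_{E,\alpha}$, but $L_n$ does not satisfy the LDP with rate function $I_{E,\alpha}$.*

The new term also changes the qualitative picture. Let $\nu_R$ be the uniform measure on $\{|z|=R\}$, and let $\mathcal H_R=\{\mu:\mu(|z|<R)=0\}$.

**Proposition 3.** *Let $R>1$.*

1. *We have $0\le D\le I_0$, and $D(\mu)=0$ only for $\mu=\nu_1$. So for $\alpha>0$, every finite nonzero value of the universal rate function increases strictly.*
2. *We have $I_{E,\alpha}(\nu_R)=\frac12(\alpha+\beta)\log R$. In particular, (3) is not the rate function when $\alpha>0$.*
3. *The unique minimizer of $I_{E,0}$ on $\mathcal H_R$ is $\nu_R$. For $\alpha>0$, no minimizer of $I_{E,\alpha}$ on $\mathcal H_R$ is rotation invariant.*

Theorem 7 below gives a stronger LDP, for the potentials themselves. It also covers weighted ensembles such as Weyl and elliptic polynomials.

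**Method.** We use neither the joint density of the zeros nor the earlier LDPs. We work with the convex bodies $\{p:|p|\le e^{nw}\}$ in coefficient space. Their volume asymptotics are a case of the theorem of Berman and Boucksom [BB]. The main new ingredient is Lemma 5, which finds their width in each coordinate direction.

The idea of comparing with Lebesgue measure on the coefficients comes from [BZ]. High powers of a fixed polynomial are used in [BE, GZ]. Legendre transforms like (4) link coefficients and zeros in the radial and real-rooted settings [KZ, JKM].

## 2. Potential theory

Let $\mathcal U$ be the space of subharmonic functions $u\not\equiv-\infty$ on $\mathbb C$ with $u-V$ bounded above, equipped with the $L^1_{\rm loc}$ topology. Let $\mathcal C$ consist of those $w\in\mathcal U$ for which $w-V$ extends to a real continuous function on the sphere $\hat{\mathbb C}$. Such $w$ are uniformly continuous on $\mathbb C$.

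The kernel $G$ extends to a continuous map $\hat{\mathbb C}^2\to[-\infty,\log2]$. Write $\langle\mu,\mu'\rangle=\iint G\,d\mu\,d\mu'$. We use four standard facts; see [H2, §3.2], [GuZ], [BK] and [CKL].

**(P1) Riesz representation.** The map $(c,\mu)\mapsto u=V+c+\int G(\cdot,\zeta)\,d\mu(\zeta)$ is a homeomorphism from $\mathbb R\times\mathcal M_1(\hat{\mathbb C})$ onto $\mathcal U$. We write $(c_u,\mu_u)$ for its inverse. If $u=\frac1n\log|p|$ with $\deg p=n$, then $\mu_u$ is the zero distribution of $p$.

**(P2) Hartogs' lemma.** For $w\in\mathcal C$, the map $u\mapsto\sup(u-w)$ is continuous, and the sets $\{a\le\sup(u-w)\le b\}$ are compact. In particular, $\max_{|z|=r}u=\sup(u-\log^+|z/r|)$ is continuous in $u$.

**(P3) Regularization.** Every $u\in\mathcal U$ is the limit, pointwise and in $\mathcal U$, of functions $w_j\in\mathcal C$ with $\inf(w_j-w_{j+1})>0$. We write $w_j\searrow u$. If $u$ is *symmetric*, meaning $u(\bar z)=u(z)$, then the $w_j$ can be taken symmetric.

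**(P4) Energy principle.** If $\mu,\mu'$ are probability measures with $\langle\mu,\mu\rangle$ and $\langle\mu',\mu'\rangle$ finite, then $\langle\mu,\mu'\rangle$ is finite and $\langle\mu-\mu',\mu-\mu'\rangle\le0$. Equality holds only if $\mu=\mu'$.

Let $\mathcal U_E$ be the closed set of those $u$ for which $\mu_u$ lies in the closure of $\mathcal M_E$ in $\mathcal M_1(\hat{\mathbb C})$. Thus $\mathcal U_{\mathbb C}=\mathcal U$, and $\mathcal U_{\mathbb R}$ consists of the symmetric functions. Put $\mathcal C_{\mathbb F}=\mathcal C\cap\mathcal U_{\mathbb F}$.

Define the energy
$$\mathcal E(u)=-c_u-\tfrac12\langle\mu_u,\mu_u\rangle\in(-\infty,\infty].$$
It is lower semicontinuous and finite on $\mathcal C$, and $\mathcal E(u_\mu)=I_0(\mu)$. If $\mathcal E(u)<\infty$, then $\mu_u$ has no atoms. For $u,v$ of finite energy, expansion using (P1) gives
$$\mathcal E(v)-\mathcal E(u)=\int(u-v)\,d\mu_u-\tfrac12\langle\mu_u-\mu_v,\mu_u-\mu_v\rangle.\tag{5}$$
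By (P4), it follows that
$$\mathcal E(u)<\infty,\quad v\le u,\quad v\ne u\quad\Longrightarrow\quad\mathcal E(v)>\mathcal E(u).\tag{6}$$

The function $\psi_u(t)$ is nondecreasing in $u$, upper semicontinuous in $t$, and at most $\max_{|z|=1}u$. For constants $c$ we have $\mathcal E(u-c)=\mathcal E(u)+c$ and $\Psi(u-c)=\Psi(u)-c$. Finally,
$$w_j\searrow u\quad\Longrightarrow\quad\mathcal E(w_j)\uparrow\mathcal E(u),\qquad\Psi(w_j)\downarrow\Psi(u).\tag{7}$$
The first limit follows from (6) and lower semicontinuity. For the second, compactness gives $\max_\gamma(w_j-t\log|z|)\downarrow\max_\gamma(u-t\log|z|)$ for each $\gamma$. Now exchange the two infima and use monotone convergence.

## 3. Convex bodies of polynomials

Identify a polynomial $p$ of degree at most $n$ with its coefficient vector $(a_0(p),\dots,a_n(p))$. For $w\in\mathcal C_{\mathbb F}$ put
$$K_n^{\mathbb F}(w)=\{p\in\mathbb F^{n+1}:\ |p|\le e^{nw}\text{ on }\mathbb C\},\qquad A_{n,k}(w)=\max_{p\in K_n^{\mathbb C}(w)}|a_k(p)|.$$
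We abbreviate $K_n^{\mathbb F}$ to $K_n$. It is a centrally symmetric convex body. If $|w-V|\le M$, then $e^{-Mn}z^k\in K_n(w)$. Together with Cauchy's estimate, this gives
$$e^{-Mn}\le A_{n,k}(w)\le e^{Mn}.\tag{8}$$
For symmetric $w$, the body $K_n^{\mathbb C}(w)$ is invariant under conjugation of the coefficients. Therefore
$$K_n^{\mathbb C}(w)\subset K_n^{\mathbb R}(w)+iK_n^{\mathbb R}(w)\subset2K_n^{\mathbb C}(w).\tag{9}$$

**Lemma 4** (cf. [BB])**.** *For $w\in\mathcal C_{\mathbb F}$, we have $\log\operatorname{vol}K_n(w)=-\beta n^2\mathcal E(w)+o(n^2)$.*

*Proof.* By (9), it suffices to treat $\mathbb F=\mathbb C$. Put
$$\Delta_n=\sup_{z_0,\dots,z_n}\ \prod_{i<j}|z_i-z_j|\prod_ie^{-nw(z_i)},$$
and choose points at which the product is at least $\Delta_n/2$. Their Lagrange polynomials satisfy $|l_i(z)|\le2e^{nw(z)-nw(z_i)}$. Hence the set $\Pi=\{p:|p(z_i)|\le e^{nw(z_i)}\text{ for all }i\}$ satisfies
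$$K_n(w)\subset\Pi\subset2(n+1)K_n(w).$$
Computing $\operatorname{vol}\Pi$ with the Vandermonde determinant gives $\log\operatorname{vol}K_n(w)=-2\log\Delta_n+O(n\log n)$.

The Fekete–Choquet theorem identifies the limit of the maximal pair averages of an upper semicontinuous kernel on a compact space with its maximal double integral. Here it gives
$$\lim_n\frac{2\log\Delta_n}{n(n+1)}=\max_{\mu\in\mathcal M_1(\hat{\mathbb C})}\iint\big(\log|z-\zeta|-w(z)-w(\zeta)\big)\,d\mu\,d\mu.$$
By (P1), the double integral equals $2\mathcal E(w)+\langle\mu-\mu_w,\mu-\mu_w\rangle$. By (P4), its maximum is $2\mathcal E(w)$. ∎

The next lemma says that Cauchy's estimate, optimized over all contours, is exponentially sharp.

**Lemma 5.** *Let $w\in\mathcal C$, and let $k=k_n$ satisfy $k/n\to t\in(0,1)$. Then $\frac1n\log A_{n,k}(w)\to\psi_w(t)$.*

*Proof.* Cauchy's formula on an admissible curve $\gamma$ gives
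$$\limsup\tfrac1n\log A_{n,k}(w)\le\max_\gamma(w-t\log|z|).$$
This proves the upper bound.

For the lower bound, fix $b<b'<\psi_w(t)$. The function $v=w-t\log|z|$ is continuous on $\mathbb C\setminus\{0\}$ and tends to $+\infty$ at $0$ and at $\infty$. By the definition of $\psi_w$, the open set $\Omega=\{v<\psi_w(t)\}$ contains no closed curve winding around $0$. So there is a holomorphic function $\ell$ on $\Omega$ with $\ell'=1/z$.

The set $Z=\{v\le b'\}$ is a compact subset of $\Omega$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $Z$, taking $\chi=0$ if $Z$ is empty. For large $n$,
$$|z|^k\le e^{n(w(z)-b)}\qquad(z\notin Z).\tag{10}$$
Indeed, $w-\frac kn\log|z|\ge b$ outside a fixed compact annulus, and on that annulus this function converges uniformly to $v$.

We use Hörmander's theorem [H1, Theorem 4.4.2]. If $\varphi$ is subharmonic on $\mathbb C$ and $\int|F|^2e^{-\varphi}<\infty$, then $\bar\partial h=F$ has a solution with $\int|h|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|F|^2e^{-\varphi}$. Take $\varphi=2nw$ and $F=z^k\ell\,\bar\partial\chi$. By (10),
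$$\int_{\mathbb C}|h|^2e^{-2nw}(1+|z|^2)^{-2}\le Ce^{-2nb}.\tag{11}$$
The function $q=z^k\chi\ell-h$ is entire. The weight in (11) is comparable to $|z|^{-2n-4}$ at infinity, so $q$ is a polynomial of degree at most $n$. Put
$$\mathcal T=z\frac d{dz}-k,\qquad p=z^k-\mathcal Tq .$$
Then $\deg p\le n$ and $a_k(p)=1$.

We now bound $p$. Let $|z_0|\le n$, let $U$ be the disc of radius $1/n$ about $z_0$, and put $\Lambda=e^{n(w(z_0)-b)}$. All estimates below are uniform in $z_0$. By (11) and the uniform continuity of $w$,
$$\|h\|_{L^2(U)}\le\Lambda e^{o(n)}.$$
Also, $|\mathcal T\phi(z_0)|\le Cn^3\|\phi\|_{L^2(U)}$ for every $\phi$ holomorphic in $U$. There are two cases.

* Suppose $z_0\in Z$. For large $n$ we have $\chi=1$ on $U$, so $h$ is holomorphic there. Since $\mathcal T(z^k\ell)=z^k$, we have $p=\mathcal Th$ on $U$.
* Suppose $z_0\notin Z$. Then $|z_0|^k\le\Lambda$ by (10). If $U$ meets the support of $\chi$, then $|z_0|$ is bounded below, so $|z|^k\le C|z_0|^k$ on $U$. Whether or not it does, $|z^k\chi\ell|\le C\Lambda$ on $U$. Thus $\|q\|_{L^2(U)}\le\Lambda e^{o(n)}$.

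In both cases $|p(z_0)|\le e^{n(w(z_0)-b)+o(n)}$. This bound extends to $|z_0|>n$ by the maximum principle for $p(z)/z^n$ and the continuity of $w-V$ at $\infty$. Hence $A_{n,k}(w)\ge e^{nb-o(n)}$. Let $b\uparrow\psi_w(t)$. ∎

By (8) and dominated convergence,
$$n^{-2}\sum_{k=0}^n\log A_{n,k}(w)\to\Psi(w).\tag{12}$$
Since $\operatorname{vol}K_n^{\mathbb C}(w)\le\prod_k\pi A_{n,k}(w)^2$, Lemma 4, (12) and (7) give
$$\Psi(u)\ge-\mathcal E(u)\qquad(u\in\mathcal U).\tag{13}$$

**Lemma 6.** *Let $u\in\mathcal U_E$ have finite energy, and let $w\in\mathcal C_{\mathbb F}$ satisfy $\sup(u-w)<0$. Then there are $p_n^*\in K_n(w)$ with coefficients $b_{n,k}\in E\setminus\{0\}$ such that*
$$\liminf_n\,n^{-2}\sum_k\log|b_{n,k}|\ge\Psi(u).$$

*Proof.* Let $A^E_{n,k}$ be the maximum of $|a_k(p)|$ over $p\in K_n(w)\cap E^{n+1}$. It also satisfies (8). We first show that
$$k/n\to t\in(0,1)\quad\Longrightarrow\quad\liminf\tfrac1n\log A^E_{n,k}\ge\psi_u(t).\tag{14}$$
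For $E=\mathbb C$ or $\mathbb R$, this follows from Lemma 5 and (9).

Let $E=\mathbb R_+$. By (P1), there are polynomials $Q_j$ with positive coefficients such that $v_j=\log|Q_j|/\deg Q_j\to u$. The maximum of $v_j$ on a circle $|z|=e^s$ is $v_j(e^s)$. So by (P2), the convex functions $s\mapsto v_j(e^s)-ts$ converge pointwise to
$$s\mapsto\max_{|z|=e^s}u-ts.$$
This limit is at least $\psi_u(t)$. By Jensen's formula it tends to $+\infty$ as $|s|\to\infty$, because $\mu_u$ has no atom at $0$ or $\infty$. By convexity, the infima over $s$ converge.

Given $\varepsilon>0$, we can therefore fix $Q=\sum_{i=0}^dq_iz^i$ among the $Q_j$ such that
$$\tfrac1d\log Q(r)-t\log r\ge\psi_u(t)-\varepsilon\qquad(r>0).$$
By (P2) we may also require $|Q|\le e^{dw}$. With $m=\lfloor n/d\rfloor$, we then have $e^{-dM}Q^m\in K_n(w)$.

Choose $r$ so that the probability vector $\pi_i=q_ir^i/Q(r)$ has mean $dt$. Put $m_i=\lfloor m\pi_i\rfloor$ for $i\ge2$, and determine $m_1,m_0$ from $\sum im_i=k$ and $\sum m_i=m$. Then $m_i/m\to\pi_i>0$ for every $i$. By Stirling's formula,
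$$a_k(Q^m)\ge m!\prod_i\frac{q_i^{m_i}}{m_i!}=\exp\big(m(\log Q(r)-dt\log r)+o(n)\big).$$
This proves (14).

Now, for any $E$, let $p_k$ attain $A^E_{n,k}$. Put $p_n^*=\frac1{n+1}\sum_kx_kp_k$, where the $x_k$ are independent and uniform on $[0,1]$. Then $p_n^*\in K_n(w)\cap E^{n+1}$. Conditioning on all the variables except $x_k$ gives
$$\mathbb P\Big(|a_k(p_n^*)|\le\frac{A^E_{n,k}}{4(n+1)^2}\Big)\le\frac1{2(n+1)}.$$
Some realization therefore avoids all $n+1$ of these events. Fatou's lemma and (14) complete the proof. ∎

## 4. The LDP for potentials

Let $f:[0,1]\to\mathbb R$ be continuous and concave. Let $\sigma_{n,k}>0$ satisfy
$$\max_k\big|\tfrac1n\log\sigma_{n,k}-f(k/n)\big|\to0.$$
Examples are $\sigma_{n,k}=1$, $\sqrt{n^k/k!}$ and $\sqrt{\binom nk}$. Put
$$P_n(z)=\sum_{k=0}^n\sigma_{n,k}\xi_kz^k,\qquad u_n=\tfrac1n\log|P_n|,\qquad W(z)=\max_{0\le t\le1}\big(f(t)+t\log|z|\big),$$
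with $W(0)=f(0)$. Then $u_n\in\mathcal U_E$ and $W\in\mathcal C$. By Legendre duality, $\inf_{r>0}(W(r)-t\log r)=f(t)$. Define
$$H(u)=\beta\,\mathcal E(u)-\alpha\Psi(u)+(\alpha+\beta)\int_0^1f$$
when $\mathcal E(u)<\infty$; this is finite by (13). Put $H(u)=\infty$ otherwise. Let $J(u)=H(u)$ if $u\in\mathcal U_E$ and $u\le W$, and let $J(u)=\infty$ otherwise.

**Theorem 7.** *Assume (S$_\alpha$) with $\alpha>-\beta$. Then $u_n$ satisfies the large deviation lower bound in $\mathcal U$ with $J$. If also $\alpha\ge0$ and (T) holds, then $u_n$ satisfies the LDP with good rate function $J$.*

### Smoothing

Fix a constant $N>0$ and put $r_n=e^{-Nn}$. Define
$$B_n=\{p\in\mathbb F^{n+1}:|a_k(p)|\le r_n\sigma_{n,k}\text{ for all }k\}.$$
Given finitely many $w\in\mathcal C_{\mathbb F}$, we can choose $N$ so that $B_n\subset K_n(w)$ for each of them and all large $n$.

Let $\tilde P_n$ be $P_n$ plus an independent uniform element of $B_n$. Its density is $\rho_n(p)=\mathbb P(P_n\in p+B_n)/\operatorname{vol}B_n$. Put
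$$\Theta_n(p)=e^{-(\alpha+\beta)n^2\int f}\prod_{k=0}^n\big(|a_k(p)|+r_n\sigma_{n,k}\big)^\alpha .$$
Apply (S$_\alpha$) to each coordinate. The resulting error factor is $(Cr_n^{-\varepsilon})^{n+1}e^{o(n^2)}$, where $\varepsilon$ is arbitrary and $N$ is fixed. Hence
$$\rho_n\le e^{o(n^2)}\Theta_n\quad\text{uniformly on }\mathbb F^{n+1}.\tag{15}$$
Likewise, for any sequence $\delta_n\to0$,
$$\rho_n\ge e^{-o(n^2)}\Theta_n\quad\text{uniformly on }\{p\in E^{n+1}:|a_k(p)|\le\delta_n\sigma_{n,k}\text{ for all }k\}.\tag{16}$$

### Lower bound

Let $J(u)<\infty$, and let $O$ be an open neighbourhood of $u$. Since $H(u-c)=H(u)+(\alpha+\beta)c$, we may subtract an arbitrarily small constant and assume $\sup(u-W)<0$. Take $w_j\searrow u$ in $\mathcal C_{\mathbb F}$. By (P2), we may assume $\sup(w_1-W)<0$.

**Step 1: covering the unwanted potentials.** We claim that there are $j_0$ and $w'_0,\dots,w'_l\in\mathcal C_{\mathbb F}$, with $\mathcal E(w_i')>\mathcal E(u)$ for each $i$, such that
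$$v\in\mathcal U_{\mathbb F}\setminus O,\quad v\le w_{j_0}\quad\Longrightarrow\quad v\le w_i'\ \text{ for some }i.\tag{17}$$

Take $w_0'=V-A$, with $A$ so large that $\mathcal E(w_0')>\mathcal E(u)$. The sets
$$C_j=\{v\in\mathcal U_{\mathbb F}\setminus O:\ v\le w_j,\ \sup(v-w_0')\ge0\}$$
are compact and decreasing. Every $v\in\bigcap C_j$ satisfies $v\le u$ and $v\ne u$. By (6) and (7), such a $v$ lies in an open set $\{\sup(\cdot-w')<0\}$ with $w'\in\mathcal C_{\mathbb F}$ and $\mathcal E(w')>\mathcal E(u)$. Finitely many of these open sets cover $\bigcap C_j$, and hence cover some $C_{j_0}$. This proves (17).

**Step 2: a large set with controlled coefficients.** Let $0<\tau<\min_i\mathcal E(w_i')-\mathcal E(u)$. By (7), we can choose $w=w_j$ with $j>j_0$ and $\Psi(w)\le\Psi(u)+\tau$. Take $p_n^*$ from Lemma 6, and put
$$K_n'=\{p\in K_n(w):\ |a_k(p)|\le|b_{n,k}|/2\text{ for all }k\}.$$

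If $K$ is a centrally symmetric convex body on which $|a_k|\le A$, then
$$\operatorname{vol}(K\cap\{|a_k|\le sA\})\ge s^\beta\operatorname{vol}K\qquad(0<s\le1).$$
Indeed, the marginal density $\phi$ of $a_k$ on $\mathbb F$ is even, and it is log-concave by Brunn–Minkowski. So $\phi(sx)\ge\phi(x)$, and a change of variables gives the inequality.

Apply this successively for $k=0,\dots,n$. By Lemmas 4 and 6, (12), and $\mathcal E(w)\le\mathcal E(u)$,
$$\operatorname{vol}K_n'\ge\operatorname{vol}K_n(w)\prod_k\Big(\frac{|b_{n,k}|}{2A_{n,k}(w)}\Big)^\beta\ge e^{-\beta n^2(\mathcal E(u)+\tau)-o(n^2)}.\tag{18}$$
Put
$$Y_n=(p_n^*+K_n')\setminus\bigcup_i2K_n(w_i').$$
By Lemma 4 and the choice of $\tau$, we have $\operatorname{vol}Y_n\ge\frac12\operatorname{vol}K_n'$ for large $n$.

**Step 3: the probability estimate.** Choose $N$ so that $B_n$ lies in $K_n(w)$ and in every $K_n(w_i')$. For large $n$, the set $Y_n+B_n$ is contained in $3K_n(w)\subset K_n(w_{j_0})$. It is also disjoint from every $K_n(w_i')$. By (17), $\tilde P_n\in Y_n$ therefore implies $u_n\in O$.

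Every $p\in Y_n$ has its coefficients in $E$, because $|a_k(p)-b_{n,k}|\le|b_{n,k}|/2$. It also satisfies
$$|b_{n,k}|/2\le|a_k(p)|+r_n\sigma_{n,k}\le3A_{n,k}(w).\tag{19}$$
Cauchy's estimate on circles gives $A_{n,k}(w)\le\exp\big(nf(k/n)+n\sup(w-W)\big)$. Hence (16) applies on $Y_n$. By (19), Lemma 6 and (12), uniformly on $Y_n$,
$$\Psi(u)-o(1)\le n^{-2}\sum_k\log\big(|a_k(p)|+r_n\sigma_{n,k}\big)\le\Psi(u)+\tau+o(1).$$
Integrating (16) over $Y_n$ and using (18), we get
$$\liminf n^{-2}\log\mathbb P(u_n\in O)\ge-H(u)-(\beta+|\alpha|)\tau .$$
Letting $\tau\to0$ proves the lower bound.

### Upper bound

Now assume $\alpha\ge0$ and (T). Let $w\in\mathcal C_{\mathbb F}$, and choose $N$ with $B_n\subset K_n(w)$. Then $P_n\in K_n(w)$ implies $\tilde P_n\in2K_n(w)$. On the latter set, $|a_k(p)|+r_n\sigma_{n,k}\le3A_{n,k}(w)$. By (15), (12) and Lemma 4,
$$\limsup n^{-2}\log\mathbb P(u_n\le w)\le-H(w).\tag{20}$$
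Next, $|P_n|\le e^{nW+o(n)}\max_k|\xi_k|$. So (T) and a union bound give
$$n^{-2}\log\mathbb P\big(\sup(u_n-W)>\varepsilon\big)\to-\infty\qquad(\varepsilon>0).\tag{21}$$
By (21), and by (20) with $w=W-A$ and $A$ large, the compact sets $\{-A\le\sup(u-W)\le1\}$ show that $u_n$ is exponentially tight.

Fix $u\in\mathcal U$. If $u\notin\mathcal U_E$, then $u$ has a neighbourhood of probability zero. If $\sup(u-W)>0$, then by (21) it has a neighbourhood of superexponentially small probability.

Otherwise, take $w_j\searrow u$ in $\mathcal C_{\mathbb F}$. By (P2), each set $\{v:v\le w_j\}$ is a neighbourhood of $u$. Its probability is bounded by (20), and $H(w_j)\uparrow J(u)$ by (7). Moreover $H\ge H(w_j)$ on this neighbourhood, which shows that $J$ is lower semicontinuous.

These local bounds give the upper bound for compact sets. Exponential tightness then gives the full LDP and the goodness of $J$ [DZ, Lemma 1.2.18]. This proves Theorem 7. ∎

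### Sufficiency of (T) in Theorem 1

Take $\sigma_{n,k}=1$, so that $f=0$ and $W=V$. We keep this choice from now on.

Apply the contraction principle to the continuous map $u\mapsto\mu_u$. On each fibre, $J$ is minimized by the function with $\sup(u-V)=0$. For $\mu\in\mathcal M_1(\mathbb C)$ this function is $u_\mu$, and $J(u_\mu)=I_{E,\alpha}(\mu)$. Measures with an atom at $\infty$ have infinite rate. So the LDP and the goodness of its rate function pass from $\mathcal M_1(\hat{\mathbb C})$ to the subspace $\mathcal M_1(\mathbb C)$ [DZ, Lemma 4.1.5].

The same map transfers the lower bound for every $\alpha>-\beta$. This proves the first assertion of Theorem 2.

## 5. Sharpness and the shape of the rate function

### Proof of Proposition 3

*Part 1.* The unit circle gives $\psi_{u_\mu}\le0$, so $D\ge0$. Inequality (13) gives $D\le I_0$.

If $D(\mu)=0$, upper semicontinuity forces $\psi_{u_\mu}(0)=\psi_{u_\mu}(1)=0$. Small circles show that $u_\mu(0)\ge\psi_{u_\mu}(0)=0$. By the maximum principle, $u_\mu=0$ in the unit disc. Large circles show in the same way that $u_\mu=\log|z|$ outside it. Hence $\mu=\nu_1$.

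*Part 2.* Put $y=\log R$ and $w_R=u_{\nu_R}=\log^+|z/R|$. Direct computation gives $\mathcal E(w_R)=y/2$, and (4) gives $\psi_{w_R}(t)=-ty$. Thus $I_{E,\alpha}(\nu_R)=(\alpha+\beta)y/2$. For $\beta=2$ this is $(1+\alpha/2)y$, whereas (3) gives $(1+\alpha)y$.

*Part 3.* For $\mu\in\mathcal H_R$, Jensen's formula gives $\int u_\mu\,d\nu_R=u_\mu(0)\le0$. By (5) with $u=w_R$, and (P4),
$$I_0(\mu)\ge y/2\quad(\mu\in\mathcal H_R),\qquad\text{with equality only for }\mu=\nu_R.\tag{22}$$
This settles $\alpha=0$.

Let $\alpha>0$. If $\mu\in\mathcal H_R$ is rotation invariant, then $u_\mu=0$ on $\{|z|\le R\}$, so $u_\mu\le w_R$. By monotonicity, $I_{E,\alpha}(\mu)\ge(\alpha+\beta)y/2$. It remains to find a measure in $\mathcal H_R$ with a smaller rate.

Choose an integer $m\ge1$ with $(\alpha+\beta)R^{-m}<\alpha$. For small $s>0$, put $d\mu_s=(1-2ms\cos m\theta)\,d\nu_R$. Then
$$u_{\mu_s}(Re^{x+i\theta})=x^++se^{-m|x|}\cos m\theta-sR^{-m},$$
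so $\mu_s\in\mathcal M_{\mathbb R_+}$ by (1). By (5), $I_0(\mu_s)=y/2+sR^{-m}+O(s^2)$. By (4),
$$\psi_{u_{\mu_s}}(t)\ge-ty-sR^{-m}+s\mathbf 1_{[ms,\,1-ms]}(t).$$
Therefore
$$I_{E,\alpha}(\mu_s)\le(\alpha+\beta)y/2+s\big((\alpha+\beta)R^{-m}-\alpha\big)+O(s^2),$$
which is less than $(\alpha+\beta)y/2$ for small $s$. ∎

### Necessity of (T) in Theorem 1

If (T) fails, there are $C<\infty$ and $s_j\to\infty$ with $\mathbb P(|\xi|>e^{s_j})\ge e^{-Cs_j^2}$. Choose $B$ with $\mathbb P(|\xi|\le B)\ge\frac12$. Fix $y>0$, and put $R=e^y$ and $n=\lfloor s_j/(2y)\rfloor$.

The event that $|\xi_0|>e^{2yn}$ and $|\xi_1|,\dots,|\xi_n|\le B$ has probability at least $\exp(-(4Cy^2+o(1))n^2)$. For large $n$, on this event the constant term dominates on $\{|z|\le R\}$. So $L_n$ lies in the closed set $\mathcal H_R$.

By (22) and $D\ge0$, the large deviation upper bound would force $4Cy^2\ge\beta y/2$. This is false for small $y$. Theorem 1 is proved. ∎

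### Proof of Theorem 2

It remains to show that the LDP fails. The idea is to make the odd coefficients smaller than the even ones, which lowers the cost without changing the limiting zero distribution.

Let $u(z)=\frac12\log\big((1+\operatorname{Re}z+|z|^2)/3\big)$. This function is smooth and strictly subharmonic. It belongs to $\mathcal C$, has $\max_{|z|=1}u=0$, and satisfies $u(z)<u(|z|)$ off $\mathbb R_+$. By (1), $u\in\mathcal U_E$. The function $ru'(r)$ equals $\frac12$ at $r=1$ and $\frac57$ at $r=2$. So for $t\in[\frac12,\frac57]$, the infimum in (4) is attained in $[1,2]$.

Take $\phi(re^{i\theta})=\phi_1(r)\phi_2(\theta)$, with smooth factors valued in $[0,1]$. Let $\phi_1$ have compact support in $(0,\infty)$ and equal $1$ on $[1,2]$. Let $\phi_2$ be even and equal to $1$ near $0$, with support so narrow that
$$\beta\int\phi\,d\mu_u<\tfrac3{14}|\alpha|.$$

Put $v=u-s\phi-s^2$. For small $s>0$, this function is symmetric and subharmonic. It also satisfies $v(z)\le v(|z|)$, because $\phi(|z|)-\phi(z)$ has compact support in $\mathbb C\setminus\mathbb R_+$. Hence $v\in\mathcal U_E$ by (1). By (5) and (4),
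$$\mathcal E(v)-\mathcal E(u)=s\int\phi\,d\mu_u+O(s^2),\qquad\Psi(v)\le\Psi(u)-\tfrac3{14}s.$$
Since $\alpha<0$, we can fix $s$ so that $J(v)<J(u)$. Note that $v<u$ everywhere.

Put $\tilde u(z)=\frac12u(z^2)$. Squaring maps $\mu_{\tilde u}$ to $\mu_u$, and (P1) gives $\mathcal E(u)=\frac12\int(V-u)\,d(\mu_u+\nu_1)$, with the same formula for $\tilde u$. Hence $\mathcal E(\tilde u)=\frac12\mathcal E(u)$. By (4), $\Psi(\tilde u)=\frac12\Psi(u)$. Thus
$$I_{E,\alpha}(\mu_{\tilde u})=\tfrac12J(u).$$

For $n=2m+1$, write $P_n(z)=Q(z^2)+z\tilde Q(z^2)$, where $Q$ and $\tilde Q$ are independent copies of $P_m$. Consider deterministic sequences with $m\to\infty$, $\frac1m\log|Q|\to u$ and $\frac1m\log|\tilde Q|\to v$. Every subsequence has a further subsequence along which these limits hold almost everywhere. Along it, $\frac1n\log|P_n|\to\tilde u$ almost everywhere, because $v<u$. By the compactness in (P2), $\frac1n\log|P_n|\to\tilde u$ in $\mathcal U$.

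Let $O$ be any neighbourhood of $\mu_{\tilde u}$. By the previous paragraph, there are neighbourhoods $O_1$ of $u$ and $O_2$ of $v$ such that, for large $m$, the conditions $\frac1m\log|Q|\in O_1$ and $\frac1m\log|\tilde Q|\in O_2$ imply $L_n\in O$. Independence and the lower bound of Theorem 7 give
$$\liminf_{n\text{ odd}}n^{-2}\log\mathbb P(L_n\in O)\ge-\frac{J(u)+J(v)}4=-I_{E,\alpha}(\mu_{\tilde u})+\frac{J(u)-J(v)}4 .$$
The last term is positive and does not depend on $O$. Rate functions are lower semicontinuous by definition, so this rules out an LDP with rate function $I_{E,\alpha}$. ∎

**Remark.** For real or complex coefficients, circles centred at $0$ do not suffice in the definition of $\psi_u$. Let $\chi\in C_c^\infty(0,\infty)$ equal $1$ near $1$. For small $\varepsilon>0$, the function
$$u(re^{i\theta})=\tfrac12\log\tfrac{1+r^2}2-\varepsilon\chi(r)\big(\sin^2\theta+\log r\,\cos\theta\big)$$
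belongs to $\mathcal C_{\mathbb R}$. Evaluating at $\theta=0$ and $\theta=\pi$ shows that $u-\frac12\log r$ has a nonnegative maximum on every such circle. On the curve $\log r=\varepsilon\cos\theta$, it is at most $-\varepsilon\sin^2\theta-\frac34\varepsilon^2\cos^2\theta$. Hence $\psi_u(\frac12)<0$.
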